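\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title[A barrier proof of the classification of $k$-ovals]{A barrier proof of the classification of $k$-ovals in mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bamler--Lai and Choi--Du--Zhao that the ancient ovals of Du and Haslhofer account for all $k$-ovals in $\R^{n+1}$, modulo space-time rigid motions and parabolic dilations. The known proofs combine a uniqueness theorem for ancient solutions with a separate existence theorem. We use neither. Starting from the leading order description of $k$-ovals by Du and Zhu, we approximate a given $k$-oval directly by flows of ellipsoids. The main tool is one explicit barrier, which covers the intermediate, collar and tip regions at once.
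\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Singularities of mean curvature flow are modeled on ancient solutions. Among the hardest of these to classify are the ancient ovals, that is, the compact ancient noncollapsed flows that are not selfsimilar. The first examples are due to White \cite{White} and Haslhofer--Hershkovits \cite{HH}. Angenent, Daskalopoulos and Sesum \cite{ADS1,ADS2} proved uniqueness in the uniformly two-convex case. Their method was extended to ovals of cohomogeneity one in \cite{DH} and to bubble-sheet ovals in $\R^4$ in \cite{CDDHS}.

In general dimensions the relevant solutions are the $k$-ovals. Their renormalized flow converges to a cylinder $\R^k\times S^{n-k}$ as $\tau\to-\infty$, and it bends inwards at the rate $1/|\tau|$ in every direction of the axis; see Definition \ref{def-koval}. They were classified by Bamler and Lai \cite{BL1,BL2}, as part of their classification of all ancient asymptotically cylindrical flows, and independently by Choi, Du and Zhao \cite{CDZhao}, who build on the spectral uniqueness theorem of Choi, Du and Zhu \cite{CDZhu}. In this paper we give a much shorter proof of the classification of $k$-ovals.

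We first describe the model solutions of Du and Haslhofer \cite{DH}. For $\ell>0$ and $a=(a^1,\dots,a^k)$ with $a^j>0$ and $\sum_j a^j=1$, evolve the ellipsoid
\begin{equation}\label{eq-ellipsoid}
E^{\ell,a}=\Big\{x\in\R^{n+1}:\ \sum_{j\le k}\frac{(a^j)^2}{\ell^2}x_j^2+\sum_{j>k}x_j^2=2(n-k)\Big\}
\end{equation}
by mean curvature. Let $M^{\ell,a}_t$ be this flow, shifted in time and parabolically dilated so that its extinction time is $0$ and
\begin{equation}\label{eq-density}
\int_{M^{\ell,a}_{-1}}\frac{e^{-|x|^2/4}}{(4\pi)^{n/2}}
=\Theta_*:=\frac{\Ent(S^{n-k}\times\R^k)+\Ent(S^{n-k+1}\times\R^{k-1})}{2},
\end{equation}
where $\Ent$ denotes the entropy. The class $\mathcal{A}^{k,\circ}$ consists of all compact limits of sequences $M^{\ell_i,a_i}_t$ with $\ell_i\to\infty$.

\subsection{Main result}
We prove the main theorem of \cite{CDZhao} in its full generality.

\begin{theorem}[classification of $k$-ovals]\label{thm-main}
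Let $1\le k\le n-1$ and let $\cM$ be a $k$-oval in $\R^{n+1}$. Then a space-time rigid motion followed by a parabolic dilation takes $\cM$ to an element of $\mathcal{A}^{k,\circ}$.
\end{theorem}

The reflection symmetry of $k$-ovals, first obtained in \cite{CDZhu}, is a consequence of our proof and is not used in it. Bamler and Lai also showed that every ancient oval is a $k$-oval for some $k$, and both \cite{BL2} and \cite{CDZhao} determine the topology of the moduli space. We do not reprove these further statements, and we do not use them.

Let us compare the methods. Both known proofs have two halves. First, a $k$-oval is shown to be determined by finitely many parameters. In \cite{CDZhu} this requires asymptotics that are uniform over families of ovals, a tensor maximum principle for the collar region, and matched energy estimates in the cylindrical and tip regions. In \cite{BL1,BL2} it requires the PDE--ODI principle and an induction over thresholds. Second, all parameter values are shown to be attained. In \cite{CDZhao} this is done with Jacobian estimates, equivariant transversality and an induction over the faces of a simplex.

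We never compare two ovals. We fix one $k$-oval and, for each large $T$, look for an ellipsoid at renormalized time $-T$ whose flow approaches the oval exponentially fast. There are two steps.
\begin{enumerate}[(1)]
\item We write both flows as radial graphs over $S^n$ and compare them by a barrier that, to first order, dilates the point $X$ by the factor $1\pm\eps(\tau)|X|^p$. For large $p$ the outward drift of the renormalized flow dominates all terms but one, which contains the curvature of the oval in the radial direction. That term is controlled by an elementary inequality on the bowl soliton. Hence the barrier can be touched only in a fixed ball; see Proposition \ref{prop-local} (localization).
\item On a fixed ball the difference of the flows obeys, in the limit, the linearized equation on the cylinder. The modes of this equation that do not decay are the polynomials of degree at most two on $\R^k$. The same polynomials parametrize the rotationally symmetric ellipsoids, if we let the center and the axes vary. So one degree argument removes all these modes; see Theorem \ref{thm-approx} (existence of approximating flows).
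\end{enumerate}
These steps occupy Sections \ref{sec-barrier} and \ref{sec-existence}, and Theorem \ref{thm-main} is deduced in Section \ref{sec-class}. Apart from classical facts, our only input is Theorem \ref{thm-DZ}, due to Du and Zhu. It is also an input of \cite{CDZhu,CDZhao}, and it gives only the leading order shape common to all $k$-ovals.

\begin{remark}[related work]
That the difference of two flows near the tips should be controlled by their difference in the cylindrical region is the guiding idea of \cite{ADS2}, and of the leading mode condition in \cite{BL2}. Our contribution is to obtain this from a single application of the maximum principle, in a form that allows one of the flows to start at a finite time. Selecting initial data by a degree argument, with barriers in the outer region, is a well-known way to construct singularities; see Angenent--Vel\'azquez \cite{AV} and, recently, \cite{CDS}. Barriers that grow polynomially in space and decay exponentially in time are used for this purpose in \cite{Stolarski,CLSZ}. Passing from a normalized difference to a solution of the linearized equation is classical \cite{Simon}. Lemma \ref{lem-speed} uses the Harnack inequality as \cite{ADS1} does at the tip, and the splitting argument in Proposition \ref{prop-curv} follows \cite{DH,DZ}. Finally, Choi and Haslhofer \cite{CH} have given a short proof that a Brakke flow with the asymptotics of a $k$-oval is compact and noncollapsed. Their result supplies the hypothesis of Theorem \ref{thm-main} and is complementary to ours.
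\end{remark}

\section{Preliminaries}\label{sec-prelim}

In this section we state the results that we quote and set up our coordinates. Put $m=n-k\ge1$, write $X=(y,z)\in\R^k\times\R^{m+1}$, and let $\Gamma=\{|z|=\sqrt{2m}\}$. On a hypersurface, $\nu$ is the outer unit normal, $A$ is the second fundamental form, $H$ is the mean curvature, and
\[
h=\langle X,\nu\rangle .
\]
A mean convex flow $\cM=\{M_t=\partial K_t\}$ is noncollapsed if at each point there are interior and exterior tangent balls whose radius is a fixed multiple of $1/H$. The renormalized flow $\bar M_\tau=\partial\bar K_\tau=e^{\tau/2}M_{-e^{-\tau}}$ moves with outer normal speed $h/2-H$.

\begin{definition}[$k$-oval, {\cite[Definition 1.7]{DZ}}]\label{def-koval}
A $k$-oval is an ancient noncollapsed flow such that, as $\tau\to-\infty$, the hypersurfaces $\bar M_\tau$ converge locally smoothly to $\Gamma$, and the profile function $v$, defined by $(y,v(y,\vartheta,\tau)\vartheta)\in\bar M_\tau$ for $\vartheta\in S^m$, satisfies
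\[
|\tau|\Big(\frac{v}{\sqrt{2m}}-1\Big)\longrightarrow-\frac{|y|^2-2k}{4}\qquad\text{locally smoothly.}
\]
\end{definition}

\begin{theorem}[shape of $k$-ovals, {\cite[Theorem 1.8]{DZ}}]\label{thm-DZ}
A $k$-oval is compact and $\mathrm{O}(m+1)$-symmetric about an axis parallel to $\R^k\times\{0\}$. As $\tau\to-\infty$, we have $v(|\tau|^{1/2}y,\vartheta,\tau)\to\sqrt{m(2-|y|^2)}$ uniformly on compact subsets of $\{|y|<\sqrt2\}\times S^m$.
\end{theorem}

We also use the following classical facts.
\begin{enumerate}[(i)]
\item Ancient noncollapsed flows are convex. Given a sequence of points on such a flow, move each point to the space-time origin and dilate so that $H=1$ there. Then a subsequence converges locally smoothly on $\R^{n+1}\times(-\infty,0]$ to a convex noncollapsed flow \cite[Theorems 1.10 and 1.12]{HK}.
\item A compact convex flow stays smooth and convex until it shrinks to a round point \cite{Hu1}.
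\item On a compact convex ancient flow, the mean curvature at the point with a prescribed normal is nondecreasing in $t$. Equivalently, the support function is concave in $t$. This is Hamilton's Harnack inequality \cite{Ham}.
\end{enumerate}

From now on $\cM$ is a fixed $k$-oval, and all constants may depend on it. A space-time translation replaces $\bar M_\tau$ by $(1+O(e^\tau))\bar M_{\tau+O(e^\tau)}+O(e^{\tau/2})$, and so preserves Definition \ref{def-koval}. We may therefore assume that $\cM$ becomes extinct at the space-time origin. Its axis is then $\R^k\times\{0\}$. Since $v$ is concave in $y$, Theorem \ref{thm-DZ} gives
\begin{equation}\label{eq-shape}
(1-o(1))\mathcal{B}_\tau\subset\bar K_\tau\subset(1+o(1))\mathcal{B}_\tau,
\qquad
\mathcal{B}_\tau=\Big\{\frac{|y|^2}{2|\tau|}+\frac{|z|^2}{2m}\le1\Big\}.
\end{equation}

The \emph{gauge} of a convex hypersurface enclosing the origin is the convex, positively $1$-homogeneous function $N\geq 0$ on $\R^{n+1}$ whose level set $\{N=1\}$ is that hypersurface. We use its restrictions to the sphere and to the cylinder.

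On $S^n$ put $\rho=1/N$ and $u=\log\rho$, so that the hypersurface is the radial graph of $\rho$. At a given point choose an orthonormal basis of the tangent space of $S^n$ in which $\nabla u=(|\nabla u|,0,\dots,0)$. The renormalized flow then reads
\begin{equation}\label{eq-radial}
\begin{gathered}
u_\tau=\tfrac12-\alpha-\beta,\\
\alpha=\rho^{-2}\sum_{i=2}^n\big(1-\nabla^2_{ii}u\big),\qquad
\beta=\rho^{-2}\Big(1-\frac{\nabla^2_{11}u}{1+|\nabla u|^2}\Big).
\end{gathered}
\end{equation}
The first basis vector corresponds to a unit tangent vector $e$ of the graph with $X^\top=|X^\top|e$. The usual formulas for radial graphs give
\begin{equation}\label{eq-geom}
\sqrt{1+|\nabla u|^2}=\frac{|X|}{h},\qquad \alpha+\beta=\frac Hh,\qquad \beta=\frac{A(e,e)}{h}.
\end{equation}
In particular $\alpha,\beta\ge0$ by convexity.

If the hypersurface is $\mathrm{O}(m+1)$-symmetric, then $N|_\Gamma$ is a convex function $\phi(y)$, defined on all of $\R^k$. The level set equation
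\[
N_\tau=N^2\Big(\Delta N-\frac{D^2N(DN,DN)}{|DN|^2}\Big)-\frac N2
\]
and Euler's identity $\sqrt{2m}\,\partial_{|z|}N=\phi-y\cdot D\phi$ on $\Gamma$ yield
\begin{equation}\label{eq-phi}
\phi_\tau=\phi^2\Big(a^{ij}(y,\phi,D\phi)\phi_{ij}-\tfrac12y\cdot D\phi+\tfrac12\phi\Big)-\tfrac12\phi .
\end{equation}
Here the $a^{ij}$ are smooth for $\phi>0$, and $a^{ij}(y,\phi,0)=\delta^{ij}$. The cylinder is the solution $\phi\equiv1$. The linearization there is $w_\tau=\cL w$, with
\[
\cL=\Delta-\tfrac12y\cdot D+1 .
\]

We write $N,u,\phi$ for these functions on $\bar M_\tau$, and $\tilde N,\tilde u,\tilde\phi$ for those on a second symmetric flow $\tilde M_\tau$. Since $\phi\cdot v(y/\phi,\tau)=\sqrt{2m}$, Definition \ref{def-koval} and the implicit function theorem give
\begin{equation}\label{eq-phi-asymp}
|\tau|(\phi-1)\longrightarrow\tfrac14(|y|^2-2k)\qquad\text{locally smoothly.}
\end{equation}
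Finally, put $\langle y\rangle=(2m+|y|^2)^{1/2}$ and $[f]_p=\sup_{\R^k}\langle y\rangle^{-p}|f|$. By homogeneity,
\begin{equation}\label{eq-norms}
[\tilde\phi^p-\phi^p]_p=\max_{S^n}|\tilde N^p-N^p| .
\end{equation}

\section{Curvature estimates and the barrier}\label{sec-barrier}

We first prove two curvature estimates for the fixed oval, and then use them to construct the barrier.

\begin{lemma}[speed]\label{lem-speed}
As $t\to-\infty$, we have $|t|H/h\to\frac12$ uniformly on $M_t$. Equivalently, $H/h\to\frac12$ uniformly on $\bar M_\tau$.
\end{lemma}

\begin{proof}
Let $h(\xi,t)$, $\xi\in S^n$, be the support function of $K_t$. By \eqref{eq-shape}, for each $\theta>0$ we have $h(\xi,\theta t)/h(\xi,t)\to\sqrt\theta$ uniformly in $\xi$. By (iii) these quotients are concave in $\theta$. Hence their derivatives at $\theta=1$, which equal $|t|H/h$, converge uniformly to $\frac12$.
\end{proof}

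Recall that the bowl is the rotationally symmetric translator that meets its axis. It is a strictly convex entire graph, cf.\ \cite{AW}.

\begin{lemma}[bowl inequality]\label{lem-bowl}
On the bowl of dimension $m+1\ge2$ and speed one, the curvature $\kappa$ of the profile curve satisfies $\kappa\le H^2/\sqrt2$.
\end{lemma}

\begin{proof}
Parametrize the profile curve by the angle $\theta\in[0,\pi/2)$ between $\nu$ and the axis. Let $r$ be the distance to the axis and put $c=\cos\theta$. Then
\[
H=c,\qquad \frac\kappa H=1-\frac{m\tan\theta}{r},\qquad r'=\frac H\kappa .
\]
So the assertion is equivalent to $r\le\bar r:=m\tan\theta/(1-c/\sqrt2)$. Differentiating gives
\[
\frac{\bar r'}{m}=\frac{\sqrt2}{c}+\frac{(1-\sqrt2\,c)^2}{c^2(1-c/\sqrt2)^2}.
\]
Wherever $r>\bar r$ we have $\kappa/H>c/\sqrt2$, and hence $r'<\sqrt2/c\le\bar r'$. Since $r(0)=\bar r(0)=0$, it follows that $r\le\bar r$.
\end{proof}

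\begin{proposition}[radial curvature]\label{prop-curv}
There are $L_0<\infty$ and $\tau_*>-\infty$ such that the following holds for $\tau\le\tau_*$. If $X\in\bar M_\tau$, $|X|\ge L_0$, and $e$ is a unit tangent vector at $X$ with $X^\top=|X^\top|e$, then
\begin{equation}\label{eq-curv}
\frac{|X|\,A(e,e)}{h^2}\le\frac38 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that \eqref{eq-curv} fails for $X_i=(y_i,z_i)\in\bar M_{\tau_i}$ and $e_i$, where $\tau_i\to-\infty$ and $|X_i|\to\infty$. We pass to subsequences freely. Let $h_i,H_i$ be the values of $h,H$ at $X_i$. Then $h_i\ge1$ by \eqref{eq-shape}, and $H_i/h_i\to\frac12$.

View $\bar M_{\tau_i}$ as the time $-1$ slice of a parabolic dilation of $\cM$. On that flow the function $f_i=(h+2tH)/H_i$ solves $(\partial_t-\Delta-|A|^2)f_i=0$. By Lemma \ref{lem-speed} (speed), it satisfies $|f_i|\le o(1)|t|H/H_i$ for $t\le-1$. Now move $(X_i,-1)$ to the origin and dilate by $H_i$. By (i) the resulting flows converge smoothly. Let $\Sigma$ be the time $0$ slice of the limit, so that $H_\Sigma(0)=1$. Since $H_i\ge\frac13$, the functions $f_i$ tend to zero locally uniformly on the rescaled flows, and hence locally smoothly. In terms of $\hat X=H_i(X-X_i)$, this says that on the final time slices
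\begin{equation}\label{eq-limit}
\frac h{h_i}=\Big\langle\frac{X_i}{h_i},\nu\Big\rangle+\frac{\langle\hat X,\nu\rangle}{H_ih_i}\longrightarrow H_\Sigma\qquad\text{locally smoothly.}
\end{equation}
Let $e_i\to e$. There are two cases.

\textbf{Case 1: $|X_i|/h_i\to\infty$.} Then $|X_i^\top|/|X_i|\to1$ and $X_i/|X_i|\to e$. Multiplying \eqref{eq-limit} by $h_i/|X_i|$ gives $\langle e,\nu\rangle\equiv0$ on $\Sigma$. Thus $\Sigma$ is invariant under translation in the direction $e$. Using $\nabla h=A(X^\top,\cdot)$ and \eqref{eq-limit}, we obtain
\[
\frac{|X_i^\top|A(e_i,e_i)}{h_i^2}=\frac{H_i}{h_i}\cdot\frac{\nabla_{e_i}h}{H_ih_i}\longrightarrow\frac12\nabla_eH_\Sigma=0,
\]
which is a contradiction.

\textbf{Case 2: $X_i/h_i\to V$.} Then $|V|\ge1$ and $h_i\to\infty$. As $z_i$ is bounded, $V\in\R^k\times\{0\}$. By \eqref{eq-limit} we have $H_\Sigma=\langle V,\nu\rangle$, so $\Sigma$ is a translator of speed $|V|$.

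Let $\xi\in\R^k$ satisfy $\langle\xi,V\rangle<0$. By \eqref{eq-shape}, the points $y_i/\sqrt{2|\tau_i|}$ converge to a point of the segment from $0$ to $V/|V|$. So, again by \eqref{eq-shape}, there is $\delta>0$ with $(y_i+\delta\sqrt{|\tau_i|}\,\xi,0)\in\bar K_{\tau_i}$ for large $i$. After rescaling, the segments from $X_i$ to these points converge to the ray in the direction $\xi$. The closed convex set bounded by $\Sigma$ contains all these rays, and hence contains $V^\perp\cap\R^k$. Therefore $\Sigma=\R^{k-1}\times\Sigma'$ with $\Sigma'\subset\R V\times\R^{m+1}$.

If $H_i|z_i|\to\infty$, the $\mathrm{O}(m+1)$-orbits of $X_i$ converge to an $m$-plane in $\Sigma'$. Then $\Sigma$ is the product of $\R^{n-1}$ and a grim reaper, which is collapsed. So $H_i|z_i|$ is bounded, and $\Sigma'$ is rotationally symmetric about a line parallel to $V$. Its radius is a concave function of the height. This function is not constant, since $\langle V,\nu\rangle=1$ at the origin, so $\Sigma'$ meets the axis. Thus $\Sigma'$ is a bowl.

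At the origin we have $V^\top=|V^\top|e$. So either $e$ is tangent to the profile curve, or the origin is the tip of $\Sigma'$, which is umbilic. In both cases $A_\Sigma(e,e)\le\kappa$. Lemma \ref{lem-bowl} (bowl inequality), scaled to speed $|V|$, gives $|V|\kappa\le1/\sqrt2$ at the origin. Hence
\[
\frac{|X_i|A(e_i,e_i)}{h_i^2}\longrightarrow\frac{|V|}{2}A_\Sigma(e,e)\le\frac1{2\sqrt2}<\frac38,
\]
which is again a contradiction.
\end{proof}

We now define the barrier. Let $p\in\{100,200\}$. For $\eps>0$ put
\[
F_\eps(u)=u-\tfrac1pG(\eps e^{pu}),\qquad
G(s)=\begin{cases}2s-\frac12s^2,&0\le s\le1,\\ \frac32+\log s,&s\ge1.\end{cases}
\]
This is a $C^2$ function. It is constant for large $u$, and we extend it by this constant to $u=+\infty$. With $s=\eps e^{pu}$ and $\lambda=(1-s)_+^2$ we have
\begin{equation}\label{eq-F}
F_\eps'=\lambda,\qquad F_\eps''=-2ps\sqrt\lambda,\qquad \eps\,\partial_\eps F_\eps=-\frac{1-\lambda}{p}.
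\end{equation}
Moreover $1\le(e^{G(s)}-1)/s\le7$, which means that
\begin{equation}\label{eq-gap}
\eps\le e^{-pF_\eps(u)}-e^{-pu}\le7\eps .
\end{equation}

For a second convex symmetric flow $\tilde M_\tau$ enclosing the origin, define
\[
d(\tau)=\inf\big\{\eps>0:\ F_\eps(u)\le\tilde u\ \text{ and }\ F_\eps(\tilde u)\le u\ \text{ on }S^n\times\{\tau\}\big\}.
\]
By \eqref{eq-norms} and \eqref{eq-gap},
\begin{equation}\label{eq-d}
d\le[\tilde\phi^p-\phi^p]_p\le7d .
\end{equation}
The quantity $e^{-pF_\eps(u)}$ extends to a continuous function of $(\eps,e^{-pu})\in[0,\infty)^2$, and it is strictly increasing in $\eps$. Hence $d$ depends continuously on $N,\tilde N\in C^0(S^n)$. Also, if $d>0$, then both inequalities hold for $\eps\ge d$, and for $\eps=d$ one of them is an equality at some point.

We call a smooth renormalized flow \emph{admissible} if it is convex and $\mathrm{O}(m+1)$-symmetric, encloses the unit ball, and is either compact or equal to $\Gamma$. The oval is admissible for $\tau\ll0$. Note that the next proposition assumes no curvature bound for $\tilde M_\tau$.

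\begin{proposition}[localization]\label{prop-local}
There are $R<\infty$, $\eps_0>0$ and $\tau_*>-\infty$ with the following property. Let $\tilde M_\tau$ be admissible on $[\tau_1,\tau_2]$, where $\tau_1<\tau_2\le\tau_*$. Let $\eps:[\tau_1,\tau_2]\to(0,\eps_0]$ be smooth with $\eps'\ge-\eps$. If $d\le\eps$ on $[\tau_1,\tau_2]$ and $d(\tau_2)=\eps(\tau_2)$, then
\[
\max_{|y|\le R}|\tilde\phi^p-\phi^p|(y,\tau_2)\ge\eps(\tau_2).
\]
\end{proposition}

\begin{proof}
We can number the two flows so that $u_2-F_{\eps(\tau)}(u_1)$ is nonnegative on $S^n\times[\tau_1,\tau_2]$ and vanishes at some point $(\omega,\tau_2)$. Everything below is evaluated at this point. Put $s=\eps\rho_1^p\in(0,\infty]$ and $\lambda=(1-s)_+^2<1$.

\begin{claim}[contact point]\label{claim-contact}
We have $\rho_2\le L$ for a constant $L=L(\cM)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-contact}]
If $s\ge1$, then \eqref{eq-F} gives $\nabla u_2=0$, $\nabla^2u_2\ge0$ and $\partial_\tau u_2\le1/p$. By \eqref{eq-radial} we get $\frac12-n\rho_2^{-2}\le\frac1p$, which bounds $\rho_2$.

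So assume that $s<1$ and $\rho_2\ge L_0$. Then $s\le1-\lambda$, and \eqref{eq-F} gives
\begin{gather}
\nabla u_2=\lambda\nabla u_1,\qquad
\nabla^2u_2\ge\lambda\nabla^2u_1-2p(1-\lambda)\sqrt\lambda\;\nabla u_1\otimes\nabla u_1,\label{eq-space}\\
\partial_\tau u_2\le\lambda\,\partial_\tau u_1+\frac{1-\lambda}{p}.\label{eq-time}
\end{gather}
In particular we can use the same basis in \eqref{eq-radial} for both flows, and \eqref{eq-time} becomes
\begin{equation}\label{eq-gain}
(1-\lambda)\Big(\frac12-\frac1p\Big)\le I:=(\alpha_2-\lambda\alpha_1)+(\beta_2-\lambda\beta_1).
\end{equation}

We estimate $I$ from above. Put
\[
g_j=|\nabla u_j|,\qquad \gamma=\frac{1+g_1^2}{1+g_2^2}\ge1,\qquad \zeta=\frac{\rho_1^2}{\rho_2^2}=e^{2G(s)/p}.
\]
Since $G(s)\le2(1-\lambda)$ and $p\ge100$, we have
\begin{equation}\label{eq-zeta}
1\le\zeta\le1+\frac{1-\lambda}{20}.
\end{equation}
Substituting \eqref{eq-space} into the definitions of $\alpha_2$ and $\beta_2$ gives
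\begin{align*}
\rho_2^2\alpha_2&\le\lambda\rho_1^2\alpha_1+(1-\lambda)(n-1),\\
\rho_2^2\beta_2&\le\lambda\gamma\rho_1^2\beta_1+(1-\lambda)\frac{1-\lambda g_1^2+2p\sqrt\lambda\,g_1^2}{1+g_2^2}.
\end{align*}
Both hypersurfaces enclose the unit ball, so $h\ge1$ on both, and $g_1\le\rho_1\le2\rho_2$ by \eqref{eq-geom} and \eqref{eq-zeta}. Hence $\sqrt\lambda\,g_1^2=g_2^{1/2}g_1^{3/2}\le(1+g_2^2)(2\rho_2)^{3/2}$. It follows that
\begin{equation}\label{eq-compare}
\alpha_2\le\zeta\lambda\alpha_1+\mathcal{E},\qquad \beta_2\le\zeta\gamma\lambda\beta_1+\mathcal{E},\qquad \mathcal{E}:=C(n)(1-\lambda)\rho_2^{-1/2}.
\end{equation}
We can use \eqref{eq-compare} to eliminate either flow from $I$. This gives the two bounds
\begin{align*}
I&\le(\zeta-1)(\alpha_1+\beta_1)+\zeta\lambda(\gamma-1)\beta_1+2\mathcal{E},\\
I&\le(\zeta-1)(\alpha_2+\beta_2)+(1-\gamma^{-1})\beta_2+2\mathcal{E}.
\end{align*}
From $g_2=\lambda g_1$ and $g_1+g_2\le\sqrt{1+g_1^2}\sqrt{1+g_2^2}$ we obtain
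\begin{align*}
\lambda(\gamma-1)&=(1-\lambda)\frac{g_2(g_1+g_2)}{1+g_2^2}\le(1-\lambda)\sqrt{1+g_1^2},\\
1-\gamma^{-1}&=(1-\lambda)\frac{g_1(g_1+g_2)}{1+g_1^2}\le(1-\lambda)\sqrt{1+g_2^2}.
\end{align*}
Together with \eqref{eq-gain} and \eqref{eq-zeta}, this shows that for both $j=1$ and $j=2$,
\[
\frac12-\frac1p\le\frac{\alpha_j+\beta_j}{20}+\frac{21}{20}\,\beta_j\sqrt{1+g_j^2}+2C(n)\rho_2^{-1/2}.
\]
Now let $j$ be the index of the oval. We have $\rho_j\ge\rho_2\ge L_0$. By \eqref{eq-geom}, Lemma \ref{lem-speed} (speed) and Proposition \ref{prop-curv} (radial curvature), for $\tau_*$ negative enough,
\[
\alpha_j+\beta_j\le1,\qquad \beta_j\sqrt{1+g_j^2}\le\tfrac38 .
\]
Therefore $0.49\le0.45+2C(n)\rho_2^{-1/2}$, which bounds $\rho_2$.
\end{proof}

By \eqref{eq-gap} we have $\eps\le\rho_2^{-p}-\rho_1^{-p}\le7\eps$. If $\eps_0$ is small, the upper bound and the claim give $\rho_1,\rho_2\le2L$. By \eqref{eq-shape}, after decreasing $\tau_*$, the point of $\bar M_{\tau_2}$ in the direction $\omega$ then has $|z|\ge\frac12\sqrt{2m}$. So the ray through $\omega$ meets $\Gamma$ at a point with $|y|\le R:=4L$. There $|\tilde\phi^p-\phi^p|=\langle y\rangle^p(\rho_2^{-p}-\rho_1^{-p})\ge\eps$.
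\end{proof}

As a first application we compare the oval with the cylinder.

\begin{corollary}[weighted asymptotics]\label{cor-weighted}
Let $p=200$. As $\tau\to-\infty$, the functions $|\tau|(\phi^p-1)$ converge to $\frac p4(|y|^2-2k)$ locally smoothly and in the norm $[\,\cdot\,]_p$.
\end{corollary}

\begin{proof}
We use Proposition \ref{prop-local} (localization) with the exponent $100$ and $\tilde M_\tau=\Gamma$. By \eqref{eq-shape} we have $N\to\tilde N$ uniformly on $S^n$, so $d(\tau)\to0$. Using also \eqref{eq-phi-asymp}, we find $\Lambda$ and $\tau_0\le\tau_*$ such that for $\tau\le\tau_0$,
\[
\max_{|y|\le R}|\phi^{100}-1|<\frac\Lambda{|\tau|}\le\frac{\eps_0}2,\qquad d(\tau)\le\frac{\eps_0}2 .
\]
Given $\tau_1<\tau_0$, let $\eps(\tau)=\Lambda/|\tau|+d(\tau_1)e^{\tau_1-\tau}$. Then $d(\tau_1)<\eps(\tau_1)$, and by the proposition there is no first time in $(\tau_1,\tau_0]$ at which $d=\eps$. Letting $\tau_1\to-\infty$ gives $d\le\Lambda/|\tau|$.

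By \eqref{eq-d}, the function $f=|\tau|(\phi^{100}-1)$ thus satisfies $|f|\le7\Lambda\langle y\rangle^{100}$. By \eqref{eq-phi-asymp} it converges to $25(|y|^2-2k)$ locally smoothly, and hence also in $[\,\cdot\,]_{200}$. Since $|\tau|(\phi^{200}-1)=2f+f^2/|\tau|$, the assertion follows.
\end{proof}

\section{Existence of approximating ellipsoidal flows}\label{sec-existence}

In this section we select the ellipsoids. From now on $p=200$, and we write $[\,\cdot\,]=[\,\cdot\,]_p$.

Let $\cP$ be the space of polynomials of degree at most two on $\R^k$. We write its elements as $P=p\,(c+b\cdot y+y\cdot Qy)$ with $Q$ symmetric. Fix $\eta>0$ so small that the operator norm of $Q$ is at most $\frac18$ on the ball $\mathcal{D}=\{P\in\cP:[P]\le8\eta\}$. For $P\in\mathcal{D}$ and large $T$ set
\begin{equation}\label{eq-NP}
N_{P,T}(y,z)=\bigg(\Big(1+\frac{2c-k}{T}\Big)\frac{|z|^2}{2m}+\frac{|y|^2+4y\cdot Qy}{2T}\bigg)^{1/2}+\frac{b\cdot y}{T}.
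\end{equation}
Moving the linear term to the other side and squaring shows that $\{N_{P,T}=1\}$ is an $\mathrm{O}(m+1)$-symmetric ellipsoid, with gauge $N_{P,T}$. Its center lies in $\R^k\times\{0\}$. It has $k$ semiaxes comparable to $\sqrt T$, and the others equal $\sqrt{2m}+o(1)$. Let $\tilde M_\tau=\tilde M^{P,T}_\tau$ be the renormalized flow that starts from this ellipsoid at $\tau=-T$.

\begin{theorem}[existence of approximating flows]\label{thm-approx}
For every sufficiently large $T$ there is $P\in\mathcal{D}$ such that $\tilde M^{P,T}_\tau$ exists and is admissible for $\tau\in[-T,-T/10]$, and on this interval
\[
\max_{S^n}|\tilde N^p-N^p|\le\frac{7\eta}{T}\,e^{-(\tau+T)/4}.
\]
\end{theorem}

\begin{proof}
Put $W=\tilde\phi^p-\phi^p$. We will choose $P$ so that $W$ and its first two derivatives vanish at $y=0$ at the final time.

\textbf{Initial data.} Uniformly for $P\in\mathcal{D}$ we have
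\[
\Big|\tilde\phi^p(y,-T)-1-\frac1T\Big(\frac p4(|y|^2-2k)+P(y)\Big)\Big|\le\frac{C\langle y\rangle^p}{T^2}.
\]
For $\langle y\rangle^2\le T$ this follows from \eqref{eq-NP} and Taylor's formula. For $\langle y\rangle^2\ge T$ each term on the left is at most $C(\langle y\rangle^2/T)^{p/2}$. Together with Corollary \ref{cor-weighted} (weighted asymptotics), this shows that as $T\to\infty$,
\begin{equation}\label{eq-initial}
TW(\cdot,-T)-P\longrightarrow0\quad\text{in $[\,\cdot\,]$, uniformly for $P\in\mathcal{D}$.}
\end{equation}
By the same corollary and \eqref{eq-NP}, this convergence also holds locally smoothly.

\textbf{The parameter domain.} Consider the pairs $(P,\sigma)\in\mathcal{D}\times[-T,-T/10]$ for which $\tilde M_\tau$ is smooth and has the origin in its interior for all $\tau\in[-T,\sigma]$. They form a relatively open set. On it we have the continuous maps
\begin{align*}
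\mu(P,\sigma)&=\max_{-T\le\tau\le\sigma}Te^{(\tau+T)/4}d(\tau),\\
J(P,\sigma)&=\text{second order Taylor polynomial of $TW(\cdot,\sigma)$ at $y=0$}.
\end{align*}
Let $T$ be large. By \eqref{eq-shape} we have $N\le\frac34$ on $S^n$ for $\tau\le-T/10$. So if $\mu(P,\sigma)\le\eta$, then $\tilde N<1$ on $S^n$ by \eqref{eq-norms} and \eqref{eq-d}, and $\tilde M_\tau$ is admissible on $[-T,\sigma]$. By (ii), the flow cannot become singular while it encloses the unit ball. Hence $\{\mu\le\eta\}$ is compact. On this set $[P]\le7\eta+o(1)<8\eta$, by \eqref{eq-d} and \eqref{eq-initial}. Therefore
\[
\Omega=\{\mu<\eta\}
\]
is a bounded, relatively open subset of $\cP\times[-T,-T/10]$, and its relative boundary lies in $\{\mu=\eta\}$.

\begin{claim}[no zeros on the boundary]\label{claim-boundary}
If $T$ is sufficiently large, then $J\ne0$ on $\{\mu=\eta\}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-boundary}]
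Suppose that $T_i\to\infty$, $\mu(P_i,\sigma_i)=\eta$ and $J(P_i,\sigma_i)=0$. Let $W_i$ and $d_i$ be the corresponding functions $W$ and $d$. Choose $\tau_i\in[-T_i,\sigma_i]$ at which the maximum defining $\mu$ is attained, and put
\begin{gather*}
s_i^-=-T_i-\tau_i\le0\le s_i^+=\sigma_i-\tau_i,\qquad \eps_i=d_i(\tau_i)=\frac{\eta}{T_i}e^{s_i^-/4},\\
w_i(y,s)=\eps_i^{-1}W_i(y,\tau_i+s),\qquad s\in[s_i^-,s_i^+].
\end{gather*}
On this interval $d_i(\tau_i+s)\le\eps_ie^{-s/4}\le\eta/T_i$. So \eqref{eq-d} gives
\begin{equation}\label{eq-w}
[w_i(\cdot,s)]\le7e^{-s/4},\qquad[w_i(\cdot,0)]\ge1 .
\end{equation}
Pass to a subsequence such that $P_i$ converges and $s_i^\pm\to s^\pm\in[-\infty,\infty]$. If $s^-$ is finite, then by \eqref{eq-initial}
\begin{equation}\label{eq-w-initial}
w_i(\cdot,s_i^-)\ \text{converges to an element of $\cP$, in $[\,\cdot\,]$ and locally smoothly.}
\end{equation}

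For each ball $B\subset\R^k$, the functions $\phi$ and $\tilde\phi_i$ tend to $1$ uniformly on $B\times[-T_i,\sigma_i]$. They are convex in $y$, so their gradients tend to zero uniformly on these sets. Their values at $\tau=-T_i$ tend to $1$ locally smoothly. Local parabolic estimates for \eqref{eq-phi} therefore show that all their derivatives tend to zero uniformly on these sets, up to the initial time. Subtracting the equations for $\tilde\phi_i^p$ and $\phi^p$, we see that $w_i$ solves a linear parabolic equation whose coefficients converge locally smoothly to those of $\partial_s-\cL$.

By \eqref{eq-w}, \eqref{eq-w-initial} and Schauder estimates, a subsequence of $w_i$ converges locally smoothly, up to any finite endpoint $s^\pm$, to a function $w$ with
\[
w_s=\cL w,\qquad |w|\le7e^{-s/4}\langle y\rangle^p .
\]
If $s^-$ is finite, then $w(\cdot,s^-)\in\cP$. If $s^+$ is finite, then the second order Taylor polynomial of $w(\cdot,s^+)$ at $0$ vanishes. (If $s^-=s^+$, the limit is a single function of $y$ with both properties.)

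We show that $w\equiv0$. Let $\psi$ be a Hermite polynomial of degree $j$, so that $\cL\psi=(1-\frac j2)\psi$. Test the equation with cutoffs of $\psi e^{-|y|^2/4}$. Since $w$ grows polynomially, this gives
\[
\int_{\R^k}w(y,s)\psi(y)e^{-|y|^2/4}\,dy=c_\psi e^{(1-j/2)s},\qquad |c_\psi|\le C_\psi e^{(j/2-5/4)s}
\]
for all $s$ in the limit interval. If $j\ge3$, then $c_\psi=0$: either we can let $s\to-\infty$, or $w(\cdot,s^-)\in\cP$. Hence $w(\cdot,s)\in\cP$ for all $s$. If $j\le2$, then again $c_\psi=0$: either we can let $s\to+\infty$, or $w(\cdot,s^+)$ equals its Taylor polynomial, which is zero. Thus $w\equiv0$.

If $s_i^-=0$ for infinitely many $i$, then \eqref{eq-w-initial} gives $[w_i(\cdot,0)]\to0$ along these $i$, contrary to \eqref{eq-w}. Otherwise, for large $i$, Proposition \ref{prop-local} (localization) applies on $[-T_i,\tau_i]$ with $\eps(\tau)=\eps_ie^{-(\tau-\tau_i)/4}$. It gives $\max_{|y|\le R}|w_i(y,0)|\ge1$, contrary to $w\equiv0$.
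\end{proof}

\textbf{Degree argument.} Let $\Omega_\sigma=\{P:(P,\sigma)\in\Omega\}$. By Claim \ref{claim-boundary}, the continuous map $J:\overline\Omega\to\cP$ has no zero on the relative boundary of $\Omega$. By the homotopy invariance of the degree for varying domains \cite{LS}, the number $\deg(J(\cdot,\sigma),\Omega_\sigma,0)$ does not depend on $\sigma\in[-T,-T/10]$.

We compute it at $\sigma=-T$. By \eqref{eq-d} and \eqref{eq-initial}, for large $T$ the set $\Omega_{-T}$ contains the ball $\{[P]\le\eta/2\}$, and $[J(P,-T)-P]<\eta/2$ on $\mathcal{D}$. So the linear homotopy from $J(\cdot,-T)$ to the identity has no zero on $\partial\Omega_{-T}$, and the degree is $1$. In particular $\Omega_{-T/10}$ is not empty. By \eqref{eq-norms} and \eqref{eq-d}, any of its elements has the required properties.
\end{proof}

\section{Classification}\label{sec-class}

It remains to undo the renormalization and to match the normalization of $\mathcal{A}^{k,\circ}$.

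\begin{proof}[Proof of Theorem \ref{thm-main}]
\textbf{Convergence.} Let $M^T_t=\partial K^T_t$ be the mean curvature flow whose renormalization is the flow from Theorem \ref{thm-approx} (existence of approximating flows). It starts from an ellipsoid at $t=-e^T$, and we continue it until extinction. At $\tau=-T/10$ we have $N\ge T^{-1/2}$ on $S^n$ by \eqref{eq-shape}, and hence
\[
\big|\tilde N^p/N^p-1\big|\le7\eta\,T^{99}e^{-9T/40}.
\]
Put $t_T=-e^{T/10}$ and $\theta=1+e^{-T/5}$. For large $T$ it follows that $\theta^{-1}K_{t_T}\subset K^T_{t_T}\subset\theta K_{t_T}$. By the comparison principle,
\[
\theta^{-1}K_{t_T+\theta^2(t-t_T)}\subset K^T_t\subset\theta K_{t_T+\theta^{-2}(t-t_T)}\qquad\text{for }t\ge t_T,
\]
where each flow is empty after its extinction time. Since $(\theta-1)t_T\to0$, we conclude that $K^T_t\to K_t$ in the Hausdorff sense, locally uniformly in $t<0$. By convexity and interior estimates the convergence is smooth. The inclusions also show that the extinction times and extinction points of $M^T_t$ tend to $0$.

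By symmetry, the extinction point of $M^T_t$ is the center of its initial ellipsoid. Translate $M^T_t$ so that it becomes extinct at the space-time origin. Then apply a rotation $S_T\in\mathrm{SO}(k)$ that aligns the long axes with the coordinate axes. The resulting flow $\hat M^T_t$ starts from a multiple of an ellipsoid $E^{\ell_T,a_T}$ as in \eqref{eq-ellipsoid}. Here $a_T^j/\ell_T$ is the ratio of the short semiaxis to the $j$-th long one, so $\ell_T\to\infty$. Along a sequence $T\to\infty$ we have $S_T\to S$, and then $\hat M^T_t\to SM_t$ smoothly for $t<0$.

\textbf{Normalization.} For a compact convex flow that becomes extinct at the space-time origin, let $\Theta(t)$ be the integral of $(4\pi|t|)^{-n/2}e^{-|x|^2/(4|t|)}$ over its time $t$ slice. By Huisken's monotonicity formula \cite{Hu2} and (ii), $\Theta$ is nonincreasing and tends to $\Ent(S^n)$ as $t\to0$. If $\Theta$ takes a value twice, then the flow is selfsimilar from the first of these times on, so that value is $\Ent(S^n)$. The numbers $\Ent(S^j\times\R^{n-j})$ decrease strictly in $j\geq 1$ \cite{Stone}, so
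\[
\Ent(S^n)<\Theta_*<\Ent(\Gamma).
\]
Hence $\Theta$ takes the value $\Theta_*$ at most once.

For the flow $SM_t$ we have $\lim_{t\to-\infty}\Theta(t)\ge\Ent(\Gamma)$. So there is $t_*<0$ with $\Theta>\Theta_*$ before $t_*$ and $\Theta<\Theta_*$ after $t_*$. By smooth convergence, the function $\Theta$ of $\hat M^T_t$ equals $\Theta_*$ at a unique time $t_*^T$, and $t_*^T\to t_*$. In view of \eqref{eq-density}, the parabolic dilation of $\hat M^T_t$ by $|t_*^T|^{-1/2}$ is exactly $M^{\ell_T,a_T}_t$. Therefore
\[
M^{\ell_T,a_T}_t\longrightarrow|t_*|^{-1/2}\,S\,M_{|t_*|t}
\]
along our sequence. The limit is compact and $\ell_T\to\infty$, so the limit belongs to $\mathcal{A}^{k,\circ}$.
\end{proof}

\end{document}
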